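\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
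\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}

\title[Kronecker coefficients determine $\Rep(S_n)$]{Kronecker coefficients determine the representation categories of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a fusion category whose fusion rules are given by the Kronecker coefficients of the symmetric group $S_n$, where $n\geq 6$. We prove that $\cC$ is monoidally equivalent to the category of representations of $S_n$. No braiding and no unitarity are assumed. The same holds for the alternating groups $A_n$, where $n\geq 8$. Both results come from a recognition theorem for partition algebras: if an object $X$ of a semi-simple pivotal category obeys the first few branching rules of the reflection representation, and $\dim X$ avoids an explicit finite set, then partition diagrams act on the tensor powers of $\one\oplus X$. As further consequences, we characterize Deligne's categories by the stable Kronecker coefficients, and we show that the subfactors attached to $S_{n-1}\subset S_n$ and $A_{n-1}\subset A_n$ are determined by their principal graphs.
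\end{abstract}

\subjclass[2020]{Primary: 18M20, 20C30; Secondary: 18M30, 05E10, 46L37}
\keywords{partition algebra; Kronecker coefficient; fusion category; Deligne category; Bratteli diagram; subfactor}
\maketitle

\section{Introduction}

A theorem of Nagao \cite{Na} says that a finite group with the character table of $S_n$ is isomorphic to $S_n$. Knowing this table amounts to knowing the Kronecker coefficients, that is, the structure constants of the Grothendieck ring of $\Rep(S_n)$. Thus, in the language of Tannakian duality, $\Rep(S_n)$ is the only Tannakian fusion category with this Grothendieck ring. It is natural to ask whether it is the only fusion category of any kind. This fails for $n=3$, where there are three such categories, see \cite{EGO}.

The tensor powers of the natural $S_n$-module $V_n$ are controlled by the partition algebras $\mathcal{P}_k(n)$ of Jones and Martin, see \cite{Jones,Martin,HR}. Since tensoring with $V_n$ is restriction to $S_{n-1}$ followed by induction, the Bratteli diagram of these algebras is a restriction-induction graph. Mazorchuk and Srivastava \cite{MS} found the same graph for rook monoids. They asked whether its appearance means that the partition algebra is present, and they showed that, in their example, the centralizers are isomorphic to $\mathcal{P}_k(\delta)$ for every semi-simple value of $\delta$.

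The starting point of the present paper is the general form of their question: do the branching rules force the partition algebra? The Bratteli diagram determines a tower of abstract semi-simple algebras, and this tower does not see $\delta$. The substance of the question lies in the horizontal concatenation of diagrams, that is, in the tensor product. So we consider an object $X$ in a semi-simple pivotal category which satisfies
\begin{align*}
X\otimes X&\cong \one\oplus X\oplus Y\oplus Z,\\
X\otimes Y&\cong X\oplus Y\oplus Z\oplus L\oplus M,\\
X\otimes Z&\cong X\oplus Y\oplus Z\oplus M\oplus N,
\end{align*}
as the reflection representation of $S_n$ does. We also ask that $Y\otimes Z$ has a constituent which does not occur in $X^{\otimes 3}$. In Theorem~\ref{thm:local} we prove that, unless $\dim X$ lies in a certain finite subset of the disc $|x|<5$, there is a monoidal functor
\[
\uRep(S_\delta)\longrightarrow \cC,\qquad \delta=1+\dim X,
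\]
from Deligne's category which sends the generating object to $\one\oplus X$. In particular, a symmetric braiding of $X$ with itself is a consequence of the fusion rules.

From this we derive our main result, Theorem~\ref{thm:main}: for any fusion category $\cC$ and any $n\geq 6$,
\[
K_0(\cC)\cong K_0(\Rep(S_n))\ \text{ as based rings}\quad\Longrightarrow\quad \cC\simeq \Rep(S_n).
\]
The same holds for $A_n$ if $n\geq 8$. Theorem~\ref{thm:stable} is the stable version. Up to finitely many values of the dimension, Deligne's categories are the only semi-simple pivotal categories whose fusion rules are the stable Kronecker coefficients. Thus, in contrast with the Brauer category, the partition category has no $q$-analogue with the same fusion rules. We do not treat $S_4$, $S_5$, or the exceptional dimensions in the stable case.

Let us comment on earlier work. The model for results of this kind is the reconstruction theorem of Kazhdan and Wenzl \cite{KW} for $SL_N$. Tuba and Wenzl \cite{TW} treated orthogonal and symplectic groups, assuming a braiding. Morrison, Peters and Snyder \cite{MPS} classified small categories generated by a trivalent vertex. In the presence of a braiding, their list includes the categories attached to $S_\delta$. Without a braiding, their classification requires $\dim\End(X^{\otimes 3})\leq 40$, while in our situation this dimension is $41$ and the vertex need not generate. The diagrams used in Section~\ref{sec:vertex}, and the device of enlarging a relation and then rotating it, come from their paper. Lemma~\ref{lem:gram} is a non-unitary version, in our special case, of Jones' formula \cite{JonesQT} relating chirality and dimensions. Subfactors whose principal graphs begin like ours were also studied by Morrison \cite{Mo}. Finally, Izumi \cite{Iz} proved that the subfactors attached to sharply $k$-transitive groups, where $k=2,3,4$, are determined by their principal graphs. Among symmetric and alternating groups, this reaches $S_5$ and $A_6$. Corollary~\ref{cor:sub} gives this conclusion for $S_n$, where $n\geq6$, and for $A_n$, where $n\geq 8$.

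The text is arranged as follows. Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:vertex}, we show that the trivalent vertex satisfies the relation which makes $\one\oplus X$ an associative algebra. In Section~\ref{sec:cross}, we construct the crossing. The main results are proved in Section~\ref{sec:main}, and Section~\ref{sec:sub} contains the application to subfactors.

\section{Preliminaries}\label{sec:prelim}

All categories and functors are $\C$-linear.

\subsection{Tensor categories}

Our general reference is \cite{EGNO}. A \emph{semi-simple pivotal category} is always assumed to have finite dimensional morphism spaces and a simple unit $\one$. Its simple objects have non-zero dimension, so the pairings given by the categorical trace $\tr$ are non-degenerate. We write $X^k$ for $X^{\otimes k}$.

By \cite[Propositions~8.23 and~8.24]{ENO}, a fusion category of integer Frobenius--Perron dimension has a spherical structure in which $\dim=\FPdim$.

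\subsection{Partition algebras and Deligne's category}\label{sec:deligne}

Deligne's category $\uRep(S_\delta)$ is the additive Karoubi envelope of the category of partition diagrams. It is generated by an object $V$, and $\Hom(V^k,V^l)$ has a basis of set-partitions of a set with $k+l$ elements. In particular, $\End(V^k)=\mathcal{P}_k(\delta)$. We use the following standard facts, see \cite{De,CO}.
\begin{itemize}
\item Let $A$ be a commutative Frobenius algebra in a symmetric monoidal category. Assume that comultiplication followed by multiplication is the identity, and that the counit takes the value $\delta$ on the unit. Then $V\mapsto A$ defines a monoidal functor on partition diagrams.
\item For $n\in\mathbb{Z}_{>0}$, the functor $\uRep(S_n)\to\Rep(S_n)$ given by $V\mapsto V_n$ is full and essentially surjective. The category $\uRep(S_\delta)$ is semi-simple if and only if $\delta\notin\mathbb{Z}_{\geq 0}$.
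\item The algebra $V^k$ is a product of algebras indexed by the set-partitions of $\{1,\dots,k\}$. A set-partition with $j$ parts contributes the algebra $V^{[j]}$ of functions on $j$-tuples of distinct points. The space $\Hom(\one,V^{[j]})$ is spanned by the unit. In the split Grothendieck ring, we have
\begin{equation}\label{eq:falling}
[V^{[j]}]=[V]([V]-1)\cdots([V]-j+1).
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:kernel}
The kernel of a monoidal functor $\Phi$ on $\uRep(S_\delta)$ depends only on the set of those $j$ for which $\Phi(V^{[j]})=0$. If this set is empty, then $\Phi$ is faithful.
\end{lemma}

\begin{proof}
By rigidity, the kernel is determined by its intersections with the spaces $\Hom(\one,V^k)$, and hence with the lines $\Hom(\one,V^{[j]})$. The unit of an algebra vanishes if and only if the algebra does.
\end{proof}

\subsection{Objects of partition type}

Let $\cC$ be a semi-simple pivotal category. We say that $X\in\cC$ is \emph{of partition type} if there are pairwise non-isomorphic self-dual simple objects $\one,X,Y,Z,L,M,N$ which satisfy the three rules displayed in the introduction. In this case,
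\begin{equation}\label{eq:cube}
X^3\cong \one\oplus 4X\oplus 3Y\oplus 3Z\oplus L\oplus 2M\oplus N.
\end{equation}
Taking duals, we see that $Y\otimes X\cong X\otimes Y$ and $Z\otimes X\cong X\otimes Z$. We will also need the following condition:
\begin{equation}\label{eq:new}
Y\otimes Z\text{ has a simple summand which is not a summand of }X^3.
\end{equation}

\begin{example}\label{ex:sym}
For $n\geq 6$, the Specht module $X=S^{(n-1,1)}$ is of partition type. Here $Y,Z,L,M,N$ correspond to $(n-2,2)$, $(n-2,1^2)$, $(n-3,3)$, $(n-3,2,1)$ and $(n-3,1^3)$. Condition \eqref{eq:new} holds because of the summand $S^{(n-4,2,1,1)}$. For $n\geq 8$, the restrictions to $A_n$ have the same properties, with $S^{(n-4,3,1)}$ serving for \eqref{eq:new}.
\end{example}

We put
\[
d=\dim X,\quad y=\dim Y,\quad z=\dim Z,\quad w=y+z=d^2-d-1,\quad q=d^2-3d+1.
\]
Let $\cE$ be the set of roots of the polynomials
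\begin{gather*}
x(x^2-1)(x-2)(x-3)(x^2-x-1)(x^2-3x+1),\qquad x(x-2)(x^2-x-1)\pm2(x+1),\\
x+\theta_1+\theta_2,\qquad x^2+(\theta_1+\theta_2+\theta_3+\theta_4)x+\theta_5,
\end{gather*}
where the $\theta_i$ run through the sixth roots of unity. This set is finite and contained in the disc $|x|<5$. Until the end of Section~\ref{sec:cross}, we assume that $X$ is of partition type and that $d\notin\cE$.

\subsection{Diagrams}\label{sec:diagrams}

A self-duality of $X$ is symmetric or skew-symmetric. It induces a self-duality of $X^3$ of the same sign, and the latter restricts to the unique summand $\one$. Hence the sign is $+1$. We can therefore draw $X$ as an unoriented strand, with a cup $\cu:\one\to X^2$ and a cap $\ca:X^2\to\one$. The left and right dimensions of $X$ agree, so closed diagrams may be drawn on a sphere.

Put $W_k=\Hom(\one,X^k)$. By bending legs, we identify $W_{k+l}$ with $\Hom(X^k,X^l)$. We denote by $\rho$ the rotation of $W_k$ by one leg, so that $\rho^k=1$. The spaces $W_1,\dots,W_6$ have dimensions $0,1,1,4,11,41$. On $W_3$, the rotation is a scalar $\omega$ with $\omega^3=1$. A basis vector of $W_3$ is drawn as a trivalent vertex. It gives morphisms $f:X\to X^2$ and $g:X^2\to X$, and we normalize it so that $gf=1$. If $\omega\neq 1$, each vertex carries a marked corner, and moving a mark multiplies the diagram by a power of $\omega$.

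A \emph{gap} of a diagram is a pair of neighboring legs. The diagram has a \emph{cup} at a gap if these two legs are joined by a strand. It has a \emph{fork} there if they end at the same trivalent vertex. To \emph{close} a gap means to apply $g$ to its two legs. For a morphism $x$, we write $x_1=x\otimes 1_X$ and $x_2=1_X\otimes x$.

Let $F$ denote $\rho$ acting on $W_4=\End(X^2)$. As all summands of $X^2$ are self-dual, we have $F^2=1$, and $F$ preserves the form $\tr(xx')$. Put
\[
E=\cu\ca=F(1),\qquad I=fg,\qquad H=F(I).
\]
Thus $H$ is a rung between two vertical strands. It acts as $1$ on the summand $\one$ of $X^2$. Let $t$, $h_Y$ and $h_Z$ be its eigenvalues on $X$, $Y$ and $Z$. Contracting a triangular face gives the factor $t$. A symmetrically marked triangle is $\rho$-invariant, so
\begin{equation}\label{eq:twist}
\omega\neq 1\quad\Longrightarrow\quad t=0.
\end{equation}
The diagram $H^2$ is a square. Hence $F$ multiplies it by a power of $\omega$, and $F^2=1$ gives $F(H^2)=H^2$.

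\section{The trivalent vertex}\label{sec:vertex}

\subsection{Setup}

The aim of this section is to prove the following statement.

\begin{proposition}\label{prop:dep}
If \eqref{eq:new} holds, then $1,E,I,H$ are linearly dependent.
\end{proposition}

Up to the end of Subsection~\ref{sec:six}, we assume \eqref{eq:new} and, for a contradiction, that $1,E,I,H$ form a basis of $W_4$. Then $h_Y\neq h_Z$. Since $H^2$ is $F$-invariant, we have
\begin{equation}\label{eq:square}
H^2=\alpha(I+H)+\beta(1+E),
\end{equation}
for some $\alpha,\beta\in\C$. Therefore any diagram which has a face with at most four sides is a linear combination of diagrams with fewer vertices. Comparing eigenvalues in \eqref{eq:square}, we see that $h_Y$ and $h_Z$ are the roots of $x^2=\alpha x+\beta$, and that
\begin{equation}\label{eq:eigen}
\alpha^2+4\beta\neq 0,\qquad t^2=\alpha(1+t)+\beta,\qquad 1=\alpha+\beta(1+d).
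\end{equation}
In particular, $\omega\neq 1$ implies $\beta=-\alpha=1/d$.

\subsection{The top quotient}\label{sec:top}

Let $\cJ\subset\End(X^3)$ be the ideal of morphisms which factor through sums of copies of $X^2$. By \eqref{eq:cube}, it has dimension $35$. The quotient $T=\End(X^3)/\cJ$ is $\C\oplus\mathrm{Mat}_2(\C)\oplus\C$, with blocks indexed by $L,M,N$.

Let $e\in\End(X^2)$ be the projection onto $Z$. Both $e_1$ and $e_2$ equal $0$ in the block of $L$, equal $1$ in the block of $N$, and have rank one in the block of $M$. Let $\tau$ be the matrix trace of $e_1e_2$ in the block of $M$. In $T$, we have
\[
H_i=h_Y+(h_Z-h_Y)e_i,\qquad e_1e_2e_1-e_2e_1e_2=\tau(e_1-e_2).
\]

\begin{lemma}\label{lem:tau}
We have $\tau\neq 1$. In particular, $H_1\neq H_2$ in $T$.
\end{lemma}

\begin{proof}
If $\tau=1$, the two rank one idempotents have the same image or the same kernel. Hence $e_1e_2=e_2$ or $e_2e_1=e_2$ holds in $T$. Consider the sum of those isotypic components of $X^4$ whose type does not occur in $X^3$. It is annihilated by $\cJ\otimes 1$ and $1\otimes\cJ$. Let $e_1,e_2,e_3$ be the three copies of $e$ acting on it. In the first case, $e_1e_3=e_1e_2e_3=e_2e_3=e_3$. In the second case, $e_3e_1=e_3e_2e_1=e_3e_2=e_3$. So the projection $(1-e_1)e_3$ onto $Y\otimes Z$ vanishes there, contrary to \eqref{eq:new}.
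\end{proof}

There remain two possibilities.
\begin{itemize}
\item If $\tau\neq 0$, then $e_1$ and $e_2$ have no common eigenvector in the block of $M$. Hence they generate $T$, and $1$, $H_1$, $H_2$, $H_1H_2$, $H_2H_1$, $H_1H_2H_1$ form a basis of $T$.
\item If $\tau=0$, then $e_1$ and $e_2$ are simultaneously triangular in this block, with diagonals $(0,1)$ and $(1,0)$. Hence the subalgebra of $T$ which they generate has \emph{four characters}. These send $(H_1,H_2)$ to the four points of $\{h_Y,h_Z\}^2$. Under each of them,
\begin{equation}\label{eq:char}
H_1H_2H_1\quad\text{and}\quad \alpha H_1H_2+\beta H_2\quad\text{take the same value.}
\end{equation}
\end{itemize}

\subsection{Diagrams with five legs}

Consider the following eleven diagrams in $W_5$: the five trees, the five disjoint unions of a cup and a vertex, and the pentagon. As morphisms $X^2\to X^3$, five of them factor through $\one$ or $X$, and they form a basis of the morphisms which vanish on $Y\oplus Z$. The other six are
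\[
f_1,\quad f_2,\quad H_2f_1,\quad f_1H,\quad f_2H,\quad H_2f_1H,
\]
the last one being the pentagon.

\begin{lemma}\label{lem:five}
For $U\in\{Y,Z\}$, the restrictions of $f_1,f_2,H_2f_1$ to $U$ form a basis of $\Hom(U,X^3)$. Consequently, the eleven diagrams form a basis of $W_5$.
\end{lemma}

\begin{proof}
Suppose that the first claim fails for some $U$. As $H_2f_2=tf_2$, the vector $H_2f_1$ then lies in the span of $f_1$ and $f_2$ on $U$.

Assume first that $\omega\neq 1$. Then $d=h_U^{-2}-h_U^{-1}\notin\cE$, so $h_U$ is not a sixth root of unity. On $U$, the matrix $(g_if_j)$ has diagonal entries $1$, and its other entries equal $h_U$ up to powers of $\omega$. Hence it is invertible. Both $g_1H_2f_1$ and $g_2H_2f_1$ contain a triangle and so vanish. It follows that $H_2f_1=0$ on $U$. But $h_Yh_Z\neq0$, so the kernel of $H_2$ on $\Hom(U,X^3)$ is spanned by $f_2$. This contradicts the independence of $f_1$ and $f_2$.

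Now let $\omega=1$. The projection onto $U$ is a combination of $1,E,I,H$ in which $H$ does occur. Hence our dependence expresses the pentagon through the other ten diagrams. Attaching a fork to one leg of the pentagon gives $H_1H_2H_1$. Under the same operation, two of the trees become $H_1H_2$ and $H_2H_1$, one of the disconnected diagrams becomes $H_2$, and the remaining seven diagrams land in $\cJ$. This is impossible if $\tau\neq 0$.

If $\tau=0$, then \eqref{eq:char} shows that the coefficients of these two trees add up to $\alpha$, and that the coefficient of this disconnected diagram is $\beta$. This holds for each of the five legs. Since five is odd, we get
\[
\text{pentagon}=\tfrac{\alpha}{2}\,(\text{sum of the trees})+\beta\,(\text{sum of the disconnected diagrams}).
\]
Closing a gap gives
\[
tH^2=\tfrac{\alpha}{2}\big((1+t)(I+H)+H^2\big)+\beta(I+H+1+E),
\]
that is, $(t-\frac\alpha2)\beta=\beta$ and $(t-\frac\alpha2)\alpha=\frac\alpha2(1+t)+\beta$. If $\beta\neq 0$, we obtain $t=1+\frac\alpha2$ and then $\alpha^2+4\beta=0$. If $\beta=0$, we obtain $\alpha=1$ and $t=2$. Both outcomes contradict \eqref{eq:eigen}.
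\end{proof}

\subsection{Diagrams with six legs}\label{sec:six}

There are $44$ trivalent diagrams with six legs, at most eight vertices and no face with fewer than five sides. These are the $34$ forests, the hexagon, the six \emph{pentaforks} (rotations of $H_1H_2H_1$) and the three \emph{double pentagons} (rotations of $(H_1H_2)^2$). Among the forests there are fourteen trees. Two of them have three forks, six are \emph{zigzags}, with two forks at opposite gaps, and the other six will be called \emph{fans}.

Let $\mathcal{D}$ be the formal span of these diagrams, with the above rule for moving marks. Let $\cR$ be the kernel of $\mathcal{D}\to W_6$. It is stable under $\rho$. Nine of the diagrams are the \emph{words}
\begin{equation}\label{eq:words}
1,\ H_1,\ H_2,\ H_1H_2,\ H_2H_1,\ H_1H_2H_1,\ H_2H_1H_2,\ (H_1H_2)^2,\ (H_2H_1)^2.
\end{equation}
The others are the $1+16$ forests which factor through $\one$ or $X$, and the $18$ products $axb$, where $a\in\{f_1,f_2,H_2f_1\}$, $x\in\{1,H\}$ and $b\in\{g_1,g_2,g_1H_2\}$. By Lemma~\ref{lem:five}, these $35$ diagrams form a basis of $\cJ$. Thus $\cR$ is identified with the space of linear relations between the words \eqref{eq:words} in $T$.

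The half-turn $\rho^3$ preserves the span of the $35$ diagrams. It reverses words and swaps $H_1$ with $H_2$. On the span of the words, its $(-1)$-eigenspace has the basis $H_1-H_2$, $H_1H_2H_1-H_2H_1H_2$. By Subsection~\ref{sec:top}, the $(-1)$-eigenspace in $\cR$ is therefore a line, spanned by an element
\begin{equation}\label{eq:R}
R=H_1H_2H_1-H_2H_1H_2+\gamma(H_1-H_2)+(\text{diagrams in }\cJ).
\end{equation}
Hence $R$ is an eigenvector of $\rho$. So the coefficients of $R$ along a rotation orbit differ by sixth roots of unity. Diagrams which are fixed by the half-turn do not occur in $R$.

\begin{lemma}\label{lem:onto}
The projection of $\cR$ to the span of the double pentagons is surjective. Consequently, $\tau=0$.
\end{lemma}

\begin{proof}
Reducing small faces in $H_1R$ gives an element of $\cR$. The only diagrams in $R$ with more than four vertices are the pentaforks. Exactly two of them, namely $H_2H_1H_2$ and $f_2Hg_1H_2$, give double pentagons, and these double pentagons are different. So the projection of our element is a non-zero multiple of $(1+\theta\rho)D$, where $D$ is a double pentagon. The two pentaforks differ by a rotation by two legs, so $\theta^3=1$.

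On the span of the double pentagons we have $(\theta\rho)^3=1$, so $1+\theta\rho$ is invertible there. Rotating our element now proves surjectivity. As $R$ lies in the kernel of the projection, we get $\dim\cR\geq 4$. However, $\tau\neq 0$ would give $\dim\cR=9-6=3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dep}]
It remains to exclude $\tau=0$.

\textbf{Case 1:} $\omega=1$. Let $\cN\supset\cR$ be the radical of the form $\tr(xx')$ on $\mathcal{D}$. A trivalent graph on the sphere with fewer than twenty vertices has a face with at most four sides. So the form is computed by reduction rules which are invariant under reflection. Hence $\cN$ is stable under the dihedral group generated by $\rho$ and the top-to-bottom reflection $\pi$, which reverses words.

On $\cJ$, the trace form is non-degenerate. The contribution of $T$ to the trace of a word is a combination of the four characters, with the non-zero weights $\dim L$, $\dim M$, $\dim M$ and $\dim N$. Therefore $\cN$ is identified with the common kernel of the four characters on the span of \eqref{eq:words}.

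The $\rho^3$-invariant part of this span has dimension $7$. It maps onto the three-dimensional space of symmetric functions on $\{h_Y,h_Z\}^2$. So the $\rho^3$-invariant part $\cN^+$ of $\cN$ has dimension $4$. The $(-1)$-eigenspace of $\pi$ in $\cN^+$ has dimension $2$, and corresponds to $H_1H_2-H_2H_1$ and $(H_1H_2)^2-(H_2H_1)^2$.

By Lemma~\ref{lem:onto}, $\cN^+$ maps onto the span of the double pentagons, where the $(-1)$-eigenspace of $\pi$ has dimension $1$. The kernel is thus a one-dimensional representation of the dihedral group on which $\pi=-1$ and $\rho^3=1$. Consequently, $\rho=1$ on it. The two rotation orbits of zigzags are mirror images of each other, and every other rotation orbit is stable under $\pi$. Hence $\cN$ contains the difference of the two orbit sums of zigzags.

Close a gap of this difference. The result is orthogonal to the eleven diagrams of Lemma~\ref{lem:five}, since attaching a fork to any of them gives a diagram in $\mathcal{D}$. So the result is zero. On the other hand, two zigzags have a fork at the closed gap. They give the two different trees which have a fork at the opposite gap. Each of the other four zigzags has a fork next to the opposite gap, and this fork persists in all trees which appear after reduction. Hence the first two trees are not cancelled, which contradicts Lemma~\ref{lem:five}.

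\textbf{Case 2:} $\omega\neq 1$. Here triangles vanish and $\beta=-\alpha=1/d$. By \eqref{eq:char}, we have $\gamma=\beta$ in \eqref{eq:R}. Let $c$ be the coefficient of a fan in $R$. Number the legs $0,\dots,5$ and close the gap $(0,1)$, calling the new leg $*$. Let $P$ be the pentagon and $\Theta$ the tree with forks $(2,3)$ and $(5,*)$. Using \eqref{eq:square}, we find that only the following diagrams of $R$ contribute to $P$ or $\Theta$. All entries are given up to sixth roots of unity.
\[
\begin{array}{l|c|c|c}
\text{diagram}&\text{coefficient in }R&P&\Theta\\\hline
\text{pentafork with fork }(0,1)&1&1&0\\
\text{pentafork with fork }(1,2)&1&\alpha&\beta\\
\text{pentafork with fork }(5,0)&1&\alpha&\alpha^2\\
\text{fan with forks }(5,0),(1,2)&c&1&0\\
\text{fan with forks }(0,1),(2,3)&c&0&1\\
\text{rotation of $H_1$ with cup }(5,0)&\beta&0&1
\end{array}
\]
By Lemma~\ref{lem:five}, the total coefficients of $P$ and $\Theta$ vanish. Eliminating $c$ from these two equations gives $d^2+(\theta_1+\theta_2+\theta_3+\theta_4)d+\theta_5=0$, for some sixth roots of unity $\theta_i$. This contradicts $d\notin\cE$.
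\end{proof}

\subsection{The associativity relation}

\begin{lemma}\label{lem:assoc}
If $1,E,I,H$ are linearly dependent, then $\omega=1$ and
\begin{equation}\label{eq:IH}
H=I+h(1-E),\qquad\text{where}\quad h=-\frac{1}{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
The elements $1,E,I$ are independent, so $H=h+aI+bE$, for some scalars $h,a,b$. Applying $F$, we get $a^2=1$ and $b=-ah$. The eigenvalues on $\one$ and $X$ give $h(1-ad)=1$ and $t=h+a$. If $a=-1$, the coefficient of $I$ in $F(H^2)=H^2$ gives $t^2=h^2$. Then $h=\frac12$ and $d=1$, which is excluded. So $a=1$. Finally, $t=1+h\neq 0$ as $d\neq 2$, and \eqref{eq:twist} gives $\omega=1$.
\end{proof}

\section{The crossing}\label{sec:cross}

In this section, we assume that $\omega=1$ and that \eqref{eq:IH} holds. Condition \eqref{eq:new} is not used.

\subsection{A Gram matrix}

Let $p_Y,p_Z\in\End(X^2)$ be the projections onto $Y$ and $Z$. Put
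\[
S=zp_Y-yp_Z,\qquad m=z-y,\qquad k=1-h^2,\qquad \kappa=\frac hk=-\frac{d-1}{d(d-2)}.
\]
Note that $k-h=h^2w$ and $k+h=h^2q$. The element $S$ spans the orthogonal complement of the $F$-stable span of $1,E,I$. Hence $F(S)=\varepsilon S$, where $\varepsilon=\pm1$. As $w\neq 0$, the elements $1,E,I,S$ form a basis of $W_4$. We draw $S$ as a four-valent vertex. It is annihilated by $g$ and by $\ca$ at each gap.

For $x\in\End(X^2)$, planar isotopy and \eqref{eq:IH} give
\begin{equation}\label{eq:iso}
x_2\cu_1=F(x)_1\cu_2,\qquad g_1x_2f_1=g_2x_1f_2=F(HF(x)),\qquad f_1f-h\cu_1=f_2f-h\cu_2.
\end{equation}
In particular,
\begin{equation}\label{eq:onX}
S_2f_1f=hS_2\cu_1,\qquad S_1f_2f=hS_1\cu_2=\varepsilon hS_2\cu_1,\qquad S_2f_1\cu=S_1f_2\cu=0.
\end{equation}

Fix $U\in\{Y,Z\}$. Put $\eta=1$ if $U=Y$ and $\eta=-1$ if $U=Z$. Then $S$ acts on $U$ as $s=(m+\eta w)/2$, and $yz/s=(\eta w-m)/2$. Define elements of $\Hom(U,X^3)$ and $\Hom(X^3,U)$ by
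\begin{align*}
\xi&=S_2f_1-\kappa s(f_1-hf_2),&\xi^*&=g_1S_2-\kappa s(g_1-hg_2),\\
\zeta&=S_1f_2-\kappa s(f_2-hf_1),&\zeta^*&=g_2S_1-\kappa s(g_2-hg_1).
\end{align*}
On $U$, we have $g_if_i=1$, $g_1f_2=g_2f_1=h$ and $g_1S_2f_1=g_2S_1f_2=hs$. Hence $\xi$ and $\zeta$ are annihilated by $g_1$ and $g_2$, while $\xi^*$ and $\zeta^*$ annihilate $f_1$ and $f_2$. Put $\nu=\xi^*\xi\in\C$. We add the subscript $U$ when necessary.

\begin{lemma}\label{lem:gram}
We have $\nu\neq 0$, and there are scalars $\lambda_U$ such that $\zeta=\lambda_U\xi$ and $\zeta^*=\lambda_U^{-1}\xi^*$. Moreover:
\begin{enumerate}[$($a$)$]
\item If $\varepsilon=1$, then $m=\pm1$. If also $m=1$, then $\lambda_Y=1$ and $\lambda_Z=-1$.
\item If $\varepsilon=-1$, then $m=0$, $\lambda_Y+\lambda_Z=2/w$, $\lambda_Y\lambda_Z=1$ and $\lambda_Y\neq\lambda_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $S^2=mS+yz(1-I-E/d)$ and \eqref{eq:iso}, we get
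\[
\xi^*\xi=\zeta^*\zeta=mhs+yzk-h^2s^2/k.
\]
Put $G=g_2S_1S_2f_1$ and $G'=g_1S_2S_1f_2$. These diagrams are squares with a diagonal, and they have $S$ at both ends of the diagonal. A quarter-turn carries one to the other and turns both copies of $S$ by the same amount. Hence $F(G)=G'$.

By \eqref{eq:onX}, both $G$ and $G'$ vanish on $\one$ and act on $X$ as $\varepsilon h^2\tr(S^2)/d=\varepsilon h^2yzw/d$. Further, $\tr(G)=\tr(G'E)=0$, and similarly $\tr(G')=0$. Also, $\tr(G'S)=\varepsilon\tr(GS)$. So there is a scalar $\gamma$, independent of $U$, such that $G$ and $G'$ act on $U$ as $-\varepsilon h^2yz+\gamma s$ and $-\varepsilon h^2yz+\varepsilon\gamma s$, respectively. We obtain $\zeta^*\xi$ and $\xi^*\zeta$ by adding $h^3s^2/k$ to these two numbers. Now
\begin{align*}
\tfrac{2k}{s}\big(mhs+yzk-h^2s^2/k\big)&=\eta w(k^2-h^2)-m(k-h)^2=h^4w^2(\eta q-m),\\
\tfrac{2k}{s}\big(-\varepsilon h^2yz+h^3s^2/k\big)&=h^2\big(\eta w(h-\varepsilon k)+m(h+\varepsilon k)\big).
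\end{align*}
The last expression equals $h^4(mq-\eta w^2)$ if $\varepsilon=1$, and $h^4w(\eta q-m)$ if $\varepsilon=-1$. Consequently,
\[
\begin{pmatrix}\xi^*\xi&\xi^*\zeta\\ \zeta^*\xi&\zeta^*\zeta\end{pmatrix}
=\frac{sh^4w^2}{2k}\begin{pmatrix}\eta q-m&b_-\\ b_+&\eta q-m\end{pmatrix},
\qquad
b_\pm=\begin{cases}\Gamma-\eta,&\varepsilon=1;\\ \frac{\eta q-m}{w}\pm\Gamma,&\varepsilon=-1,\end{cases}
\]
where $\Gamma$ does not depend on $U$. Since $\dim\Hom(U,X^3)=3$, the common kernel of $g_1$ and $g_2$ is a line. So this matrix is singular for both values of $\eta$.

If $\varepsilon=1$, we get $\Gamma=qm$ and $(q^2-1)(m^2-1)=0$. If $\varepsilon=-1$, we get $\Gamma^2=(w^{-2}-1)(\eta q-m)^2$ for both $\eta$, and hence $qm(w^2-1)=0$. As $d\notin\cE$, we have $q,w\notin\{0,1,-1\}$. This gives the stated values of $m$. It also shows that $\nu\neq0$, and that $\Gamma\neq 0$ if $\varepsilon=-1$.

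Finally, $\lambda_U=b_-/(\eta q-m)$. This equals $\eta$ if $\varepsilon=m=1$, and equals $1/w-\eta\Gamma/q$ if $\varepsilon=-1$. The remaining claims follow.
\end{proof}

It follows that $f_1,f_2,S_2f_1$ form a basis of $\Hom(U,X^3)$.

\subsection{The sign}

\begin{proposition}\label{prop:sign}
We have $\varepsilon=1$.
\end{proposition}

\begin{proof}
Suppose that $\varepsilon=-1$. Then $y=z$, and we rescale $S$ to $p_Y-p_Z$. Thus $s=\pm1$ and $\nu=k(1-\kappa^2)$.

Let $\cA\subset W_6$ be the span of all diagrams built from trivalent vertices and at most one copy of $S$. It is stable under $\rho$. We write $\equiv$ for congruence modulo $\cA$. Since $\lambda_Y\neq\lambda_Z$, the restrictions of $f_1,f_2,f_1S,f_2S,S_2f_1,S_1f_2$ span $\Hom(Y\oplus Z,X^3)$. So $W_5$, like $W_4$, is spanned by diagrams with at most one $S$. Therefore $\cA$ contains every diagram which has a fork or a cup at some gap.

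\textbf{Step 1:} a linear condition on $\cA$. For $x\in\End(X^3)$, let $\chi_L(x)$ and $\chi_N(x)$ be the scalars by which $x$ acts on $L$ and $N$. Put $\varphi_U(x)=\nu^{-2}\xi_U^*x\xi_U$. We claim that
\begin{equation}\label{eq:cond}
x\in\cA\ \text{ and }\ \chi_L(x)=\chi_N(x)=0\quad\Longrightarrow\quad\varphi_Y(x)=\varphi_Z(x).
\end{equation}
The map $\Psi=(\chi_L,\chi_N,\varphi_Y,\varphi_Z)$ annihilates all diagrams with a fork or a cup at a top or bottom gap. By \eqref{eq:IH}, it follows that $\Psi(H_ix)=\Psi(xH_i)=h\Psi(x)$.

Applying \eqref{eq:IH} to an edge between two trivalent vertices shortens an adjacent face, modulo diagrams with fewer vertices. In a diagram with at most one $S$, the face eventually becomes a circle, a loop at a vertex, or a bigon between $S$ and a trivalent vertex. The first of these is a scalar and the others vanish. So $\cA$ is spanned by forests. A forest without forks and cups at the top and bottom gaps is one of the following: the identity, $H_i$, $S_i$, a product of two of these, or the diagram consisting of $S$ with a fork at each of the two side gaps. Hence $\Psi(\cA)$ is spanned by $\Psi(1)$, $\Psi(S_1)$, $\Psi(S_2)$ and one more vector.

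On $U$, we have $S_2^2f_1=f_1-hf_2$ and $S_1^2f_2=f_2-hf_1$. Using $\zeta=\lambda_U\xi$ and $\zeta^*=\lambda_U^{-1}\xi^*$, we obtain
\begin{equation}\label{eq:action}
\begin{aligned}
(S_2+\kappa s)\xi&=(1-\kappa^2)(f_1-hf_2),&(S_1+\kappa s)\xi&=\lambda_U^{-1}(1-\kappa^2)(f_2-hf_1),\\
\xi^*(S_2+\kappa s)&=(1-\kappa^2)(g_1-hg_2),&\xi^*(S_1+\kappa s)&=\lambda_U(1-\kappa^2)(g_2-hg_1).
\end{aligned}
\end{equation}
In particular, $\Psi(S_1)=\Psi(S_2)$, so $\dim\Psi(\cA)\leq 3$.

Put $K=S_2E_1S_2$. The diagram $S_2H_1S_2$ has a fork at the left gap, and $S_2^2\in\cA$. Hence \eqref{eq:IH} gives
\begin{equation}\label{eq:SIS}
S_2I_1S_2\equiv hK.
\end{equation}
We have $\Psi(S_2I_1S_2-hK)=(0,0,1,1)$, while $\Psi(1)$ and $\Psi(S_1)$ begin with $(1,1)$ and $(1,-1)$. These three vectors thus form a basis of $\Psi(\cA)$, which proves \eqref{eq:cond}.

\textbf{Step 2:} a relation modulo $\cA$. Put $J=S_1f_2g_1S_2$ and $J'=S_2f_1g_2S_1$. We insert $1=p_Y+p_Z+I+E/d$ in the middle of these products and of $S_2f_1g_1S_2$. By \eqref{eq:onX} and Lemma~\ref{lem:gram}, we get
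\begin{align*}
S_2I_1S_2&\equiv \xi_Y\xi_Y^*+\xi_Z\xi_Z^*+h^2K,\\
J&\equiv\lambda_Y\xi_Y\xi_Y^*+\lambda_Z\xi_Z\xi_Z^*-h^2K,\\
J'&\equiv\lambda_Z\xi_Y\xi_Y^*+\lambda_Y\xi_Z\xi_Z^*-h^2K.
\end{align*}
Together with \eqref{eq:SIS}, this gives
\begin{equation}\label{eq:JJ}
J+J'\equiv cK,\qquad\text{where}\quad c=\frac2w(h-h^2)-2h^2=-\frac{2(d+1)}{(d-1)w}.
\end{equation}

\textbf{Step 3:} rotating the relation. The diagram $J$ is a square with $S$ at two opposite corners, and $J'$ is a rotation of it. The diagram $K$ consists of two copies of $S$ joined by one edge, and its other rotations are $S_1S_2$ and $S_2S_1$. To fix signs, note that a diagram which is invariant under the half-turn has a canonical value. It is obtained by placing the two copies of $S$ symmetrically, as turning both by a quarter gives the factor $\varepsilon^2=1$. Rotation permutes canonical values, and $J$, $J'$, $S_1S_2$, $S_2S_1$ are canonical.

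Choose $\rho'\in\{\rho,\rho^{-1}\}$ with $\rho'J=J'$. Applying $\rho'^2-\rho'$ to \eqref{eq:JJ}, we see that, for one choice of the sign,
\[
\Omega=J-J'\pm c(S_1S_2-S_2S_1)\in\cA.
\]
Clearly, $\chi_L(\Omega)=\chi_N(\Omega)=0$. We have $\varphi_U(J)=\lambda_U$ and $\varphi_U(J')=\lambda_U^{-1}$. Since $(g_2-hg_1)(f_1-hf_2)=-hk$ on $U$, formulae \eqref{eq:action} give
\[
\varphi_U(S_1S_2)=\kappa^2/\nu-\kappa\lambda_U,\qquad\varphi_U(S_2S_1)=\kappa^2/\nu-\kappa\lambda_U^{-1}.
\]
Thus $\varphi_Y(\Omega)=-\varphi_Z(\Omega)=(\lambda_Y-\lambda_Z)(1\mp c\kappa)$. By \eqref{eq:cond}, we get $c\kappa=\pm1$, that is, $d(d-2)w=\pm2(d+1)$. This contradicts $d\notin\cE$.
\end{proof}

\subsection{Reidemeister moves}

Interchanging $(Y,L)$ and $(Z,N)$ if necessary, we may now assume that $m=1$. Put $\sigma=1-2p_Z$. Then $\sigma^2=1$, $\sigma\cu=\cu$ and $\sigma f=f$.

\begin{proposition}\label{prop:moves}
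We have
\[
F(\sigma)=\sigma,\qquad\sigma_1f_2=\sigma_2f_1\sigma,\qquad\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.
\]
\end{proposition}

\begin{proof}
The involution $F$ fixes $S$, $1+E$ and $I+H$. So its fixed space is the orthogonal complement of $1-E$. As $\tr(\sigma)=1+d+y-z=d=\tr(\sigma E)$, we get $F(\sigma)=\sigma$. By \eqref{eq:iso}, this means that $\sigma_2\cu_1=\sigma_1\cu_2$.

Put $D=\sigma_1f_2-\sigma_2f_1\sigma$. We have $D\cu=0$, since $f_1\cu=f_2\cu$ is fixed by $\sigma_1$ and $\sigma_2$. The vector $v=f_1f-h\cu_1=f_2f-h\cu_2$ is also fixed by both. So $Df=h(\sigma_1\cu_2-\sigma_2\cu_1)=0$.

Now restrict $D$ to $U\in\{Y,Z\}$, where $\sigma$ acts as $\eta$. We have $\sigma=\frac2wS$ modulo the span of $1,E,I$. Hence $D=\frac2w(\zeta-\eta\xi)=0$ modulo the span of $f_1$ and $f_2$. By \eqref{eq:iso}, $g_1\sigma_2f_1=g_2\sigma_1f_2=F(H\sigma)=h\sigma+H-h$, which acts on $U$ as $h\eta$. It follows that $g_1D=g_2D=0$ on $U$. Therefore $D=0$.

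It remains to show that $r=\sigma_1\sigma_2$ satisfies $r^3=1$. Consider the action of $r$ on the multiplicity spaces in \eqref{eq:cube}.
\begin{itemize}
\item For $\one$, $L$ and $N$, it is the identity.
\item For $X$, it fixes $v$ and cyclically permutes $\cu_1$, $\cu_2$, $\sigma_2\cu_1$.
\item For $U\in\{Y,Z\}$, it cyclically permutes the basis $f_1$, $\eta f_2$, $\sigma_2f_1$.
\item For $M$, it is a $2\times2$ matrix of determinant $1$. Let $x$ be its trace.
\end{itemize}
The closures of $r$ and $r^2$ both reduce to a circle, using only $\sigma^2=1$, $\sigma\cu=\cu$ and their rotations. Hence $\tr(r)=\tr(r^2)=d$, and
\begin{align*}
0=\tr(r^2)-\tr(r)&=(x-2)(x+1)\dim M,\\
d^3-d=\tr(1)-\tr(r)&=3(d+y+z)+(2-x)\dim M.
\end{align*}
The second equation reads $(2-x)\dim M=(d^2-1)(d-3)\neq0$. So $x=-1$, and $r^3=1$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Recognition of partition algebras}

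\begin{theorem}\label{thm:local}
Let $X$ be an object of partition type in a semi-simple pivotal category $\cC$, with $\dim X\notin\cE$. Assume that \eqref{eq:new} holds, or that $1,E,I,H$ are linearly dependent. Put $\delta=1+\dim X$. Then there is a monoidal functor $\Phi:\uRep(S_\delta)\to\cC$ such that $\Phi(V)=\one\oplus X$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dep} and Lemma~\ref{lem:assoc}, the results of Section~\ref{sec:cross} apply. Let $\cC_0$ be the additive monoidal subcategory generated by $\cu,\ca,f,g$ and $\sigma$. By Proposition~\ref{prop:moves}, the copies of $\sigma$ satisfy the Coxeter relations. Moreover, a strand can be pulled across $\cu$, $f$ and $\sigma$, and hence, by rotation, across $\ca$ and $g$. So $\sigma$ defines a symmetric braiding on $\cC_0$.

Define a multiplication on $A=\one\oplus X$, with unit $\one$, by
\[
(\ca,\sqrt{d-1}\,g):X^2\to\one\oplus X.
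\]
It is commutative, since $\ca\sigma=\ca$ and $g\sigma=g$. Associativity amounts to the identities $\ca g_1=\ca g_2$ and $(d-1)gg_1+\ca_1=(d-1)gg_2+\ca_2$. The first holds as $\omega=1$, and the second is \eqref{eq:IH}.

Take $\delta$ times the projection onto $\one$ as the counit. The associated form is $\delta(1\oplus\ca)$, which is non-degenerate as $\delta\neq0$. Since $g\cu=0$, multiplication sends the dual copairing to $\delta^{-1}(1+d)=1$. So $A$ has the properties listed in Subsection~\ref{sec:deligne}, and we get a monoidal functor from partition diagrams to $\cC_0$. It extends to $\uRep(S_\delta)$ because $\cC$ is Karoubian.
\end{proof}

\subsection{Symmetric and alternating groups}

In the rest of the paper, $G$ denotes either $S_n$ with $n\geq 6$, or $A_n$ with $n\geq8$.

\begin{lemma}\label{lem:finite}
Let $\cC$ be a fusion category with $\FPdim\cC=|G|$. Let $\Phi:\uRep(S_n)\to\cC$ be a monoidal functor such that $\Phi(V)$ generates $\cC$ and $\FPdim\Phi(V)=n$. Then there is a monoidal equivalence $\cC\simeq\Rep(G)$ which sends the algebra $\Phi(V)$ to the algebra $V_n$ of functions on $\{1,\dots,n\}$.
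\end{lemma}

\begin{proof}
By \eqref{eq:falling}, we have $\Phi(V^{[j]})=0$ if and only if $j>n$. By Lemma~\ref{lem:kernel}, $\Phi$ has the same kernel as $\uRep(S_n)\to\Rep(S_n)$. So $\Phi$ descends to a dominant tensor functor $\Rep(S_n)\to\cC$.

Let $B$ be the image of $\one$ under the right adjoint of this functor. By \cite[Proposition~6.1]{BN}, $B$ is a commutative algebra in the Drinfeld center of $\Rep(S_n)$, the category $\cC$ is monoidally equivalent to the category of $B$-modules in $\Rep(S_n)$, and our functor is the free module functor. By \cite[Lemma~6.2.4]{EGNO}, we have $\dim B=n!/|G|\leq2$. If $G=S_n$, we are done.

Let $G=A_n$. Objects of the center are conjugation-equivariant vector bundles on $S_n$. Every non-trivial conjugacy class has more than two elements, so $B$ is supported at the identity. Hence $B$ is an ordinary commutative $S_n$-algebra of dimension two. Its invariants are the scalars and its module category is semi-simple. So $B$ is the algebra of functions on $S_n/A_n$, and the free module functor is restriction to $A_n$.
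\end{proof}

We can now prove the main result of this paper.

\begin{theorem}\label{thm:main}
Let $G=S_n$ with $n\geq6$, or $G=A_n$ with $n\geq 8$. Let $\cC$ be a fusion category whose Grothendieck ring is isomorphic, as a based ring, to that of $\Rep(G)$. Then $\cC$ is monoidally equivalent to $\Rep(G)$.
\end{theorem}

\begin{proof}
Frobenius--Perron dimensions depend only on the based ring. Hence $\FPdim\cC=|G|$, and $\cC$ has a spherical structure with $\dim=\FPdim$. Let $X$ correspond to the reflection representation. By Example~\ref{ex:sym}, it is of partition type and satisfies \eqref{eq:new}. It generates $\cC$, since the reflection representation is faithful. Finally, $\dim X=n-1\geq5$, so $\dim X\notin\cE$. The claim follows from Theorem~\ref{thm:local} and Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Stable Kronecker coefficients}

For a partition $\lambda$ and large $n$, put $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. The multiplicity of $S^{\nu[n]}$ in $S^{\lambda[n]}\otimes S^{\mu[n]}$ does not depend on $n$ when $n$ is large. It is called the \emph{stable Kronecker coefficient} and denoted $\overline{g}_{\lambda\mu}^{\,\nu}$.

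\begin{theorem}\label{thm:stable}
Let $\cC$ be a semi-simple pivotal category whose simple objects $X_\lambda$ are indexed by all partitions and satisfy $X_\lambda\otimes X_\mu\cong\bigoplus_\nu\overline{g}_{\lambda\mu}^{\,\nu}X_\nu$. Assume that $\dim X_{(1)}\notin\cE$, and put $\delta=1+\dim X_{(1)}$. Then $\delta\notin\mathbb{Z}_{\geq0}$, and $\cC$ is monoidally equivalent to $\uRep(S_\delta)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:local} applies to $X=X_{(1)}$ and gives a functor $\Phi$. Put $A=\Phi(V)$. Any given computation in $K_0(\cC)$ can be carried out in $K_0(\Rep(S_n))$, for $n$ large enough. Hence \eqref{eq:falling} shows that $\Phi(V^{[j]})\neq0$ for all $j$, so $\Phi$ is faithful by Lemma~\ref{lem:kernel}.

For the same reason, $\dim\Hom(A^k,A^l)$ is the Bell number $B(k+l)$, so $\Phi$ is full. Each $X_\lambda$ is a summand of $A^{|\lambda|}$, so $\Phi$ is an equivalence. In particular, $\uRep(S_\delta)$ is semi-simple, which gives $\delta\notin\mathbb{Z}_{\geq 0}$.
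\end{proof}

\section{Further connections}\label{sec:sub}

\subsection{Subfactors and their principal graphs}

Let $\mathsf{N}\subset\mathsf{M}$ be an irreducible subfactor of type $\mathrm{II}_1$, of finite index and finite depth. The $\mathsf{N}$-$\mathsf{N}$-bimodule $A=L^2(\mathsf{M})$ is a Frobenius algebra which generates a unitary fusion category $\cC$. The pair $(\cC,A)$, with its $*$-structure, determines the standard invariant, see \cite{Mu}. The principal graph records induction and restriction between $\cC$ and the category of $A$-modules.

Let $G$ act outerly on the hyperfinite factor $\mathsf{R}$, and let $G_1$ be the stabilizer of a point. The principal graph of $\mathsf{R}^G\subset\mathsf{R}^{G_1}$ is the restriction-induction graph of $G_1\subset G$, rooted at the trivial $G$-module. In this setting the graph alone suffices, without the remaining Kronecker coefficients.

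\begin{corollary}\label{cor:sub}
Let $G=S_n$ with $n\geq6$, or $G=A_n$ with $n\geq8$. A subfactor with the same principal graph as $\mathsf{R}^G\subset\mathsf{R}^{G_1}$ has the same standard invariant. If it is hyperfinite, then it is isomorphic to $\mathsf{R}^G\subset\mathsf{R}^{G_1}$.
\end{corollary}

\begin{proof}
Write $A=\one\oplus X$. The graph determines the dimensions of the simple objects and the decomposition of their products with $X$. Duality preserves dimensions and multiplicities in the powers of $X$. Since $\dim Y\neq\dim Z$ and $\dim L\neq\dim N$, the objects which correspond to those of Example~\ref{ex:sym} are self-dual. So $X$ is of partition type, and $\dim X=n-1\notin\cE$. Associativity of $A$ is a non-trivial linear relation between $1,E,I,H$. Thus Theorem~\ref{thm:local} applies.

By \eqref{eq:IH}, associativity fixes the coefficient of $g$ in the multiplication up to a sign, and this sign is changed by the automorphism $-1$ of $X$. So $A$ is the algebra constructed in that theorem. The element $\sigma=1-2p_Z$ is self-adjoint, so $\Phi$ can be chosen to be a $*$-functor. By Lemma~\ref{lem:finite}, we have $(\cC,A)\simeq(\Rep(G),V_n)$. Any monoidal equivalence of unitary fusion categories is monoidally isomorphic to a unitary one, see \cite{Re}, so the standard invariants agree. The last claim follows from Popa's theorem \cite{Po} that a hyperfinite subfactor of finite depth is determined by its standard invariant.
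\end{proof}

\end{document}
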